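\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{remq}[subsection]{Remark/Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\FV}{FV}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Higher Dehn functions arbitrarily close to linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $x\,\omega(x)$ is the $k$-dimensional Dehn function of a finitely presented group whenever $k\geq 3$ and $\omega$ is computable, nondecreasing, and satisfies $\omega(x^2)=O(\omega(x))$. Thus in these dimensions there is no computable gap above the linear function, however narrow. The same holds for the homological filling function of $2$-cycles.
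\end{abstract}

\maketitle

\section{Introduction}

The Dehn function of a finitely presented group measures the area needed to fill a loop of given length. Its possible growth rates are largely understood \cite{SBR,Ols}. The best known constraint is Gromov's gap: a subquadratic Dehn function is linear \cite{Gro87}.

The $k$-dimensional Dehn function $\delta^{(k)}(x)$ is defined in the same way, by filling $k$-spheres with $(k+1)$-balls \cite{AWP}. Filling integral $k$-cycles with chains gives the homological filling function $\FV^{k+1}(x)$. The two agree for $k\geq3$, but not for $k=2$ \cite{Young}.

Does some part of Gromov's gap survive in higher dimensions? At the level of exponents it does not. Brady, Bridson, Forester and Shankar \cite{BBFS} realized every rational exponent $\geq 1+1/k$, and Brady and Forester \cite{BF} showed that the exponents are dense in $[1,\infty)$ for all $k\geq2$. This leaves room for a gap below all the powers $x^{1+\epsilon}$. The slowest superlinear example we know of in the literature is $x\log x$, which occurs for lattices in \textsc{Sol} \cite{Wang}. For a large class of groups nothing slower is possible (Proposition \ref{AN}). We show that in general one can come as close to linear as one likes.

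Call $\omega\colon\N\to\N=\{1,2,\dots\}$ \emph{slow} if it is computable, nondecreasing and unbounded, and $\omega(x^2)\leq C\omega(x)$ for some $C$. Up to bounded factors, examples are $(\log x)^a$ for any computable real $a>0$, $\log\log x$, $\log^*x$, and the inverse Ackermann function.

\begin{theorem}\label{main1}
If $\omega$ is slow, there is a finite aspherical $3$-complex whose filling function $\FV^3(x)$ is equivalent to $x\,\omega(x)$.
\end{theorem}

Taking products with tori, we obtain the following.

\begin{theorem}\label{main2}
If $\omega$ is slow and $k\geq3$, there is a group $G$ with a finite $(k+1)$-dimensional $K(G,1)$ such that $\delta^{(k)}_G(x)$ is equivalent to $x\,\omega(x)$.
\end{theorem}

\begin{corollary}\label{nogap}
Let $k\geq3$ and let $\varphi\colon\N\to\N$ be computable, nondecreasing and unbounded. There is a group $G$ with a finite $K(G,1)$ such that $\delta_G^{(k)}(x)/x\to\infty$ and $\delta^{(k)}_G(x)\preccurlyeq x\,\varphi(x)$.
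\end{corollary}

The corollary is false if computability is dropped; see Section \ref{sharp}.

\subsection*{Methods}
In \cite{BF} the extremal regions are balls in a solvable geometry. We use hyperbolic handlebodies instead. Virtual fibering supplies handlebodies with small ratio of boundary to volume (compare \cite{Bowen}). In covers with no short loops, only very large subsets have such a ratio. We map a sequence of these covers into one finite quotient of a hyperbolic building, and kill their fundamental groups. Since these groups are free, this requires only $2$-cells.

The maps are given by random labellings, in the spirit of Gromov \cite{Gro03} and Osajda \cite{Osa}. Our labels have to be constant along walls, which calls for some new arguments. We study the quotient by the windmill and canoeing methods of \cite{DGO,CMM,BDD}, with a shortening argument like that of \cite{DHS}. A relative version of Sapir's aspherical Higman embedding \cite{Sapir} then replaces the infinitely many $2$-cells by finitely many, without adding any $3$-cells. Its proof borrows the idea of adding noise to a rewriting process from \cite{Sapir,Wagner}, and uses a hydra game as in \cite{DR}.

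\begin{remq}
We do not prove Corollary \ref{nogap} for $k=2$. Our extremal $2$-cycles have large genus, so in that dimension we obtain only the homological statement, Theorem \ref{main1}. Can $\delta^{(2)}(x)$ lie strictly between $x$ and $x\log x$?
\end{remq}

\section{Preliminaries}

We write $f\preccurlyeq g$ if $f(x)\leq Cg(Cx)+Cx$ for some $C$, and call $f,g$ \emph{equivalent} if $f\preccurlyeq g\preccurlyeq f$. The letter $C$ denotes constants that may change from line to line.

\subsection*{Volume in the top dimension}
Let $X$ be a finite aspherical $(k+1)$-complex, and let $\|\cdot\|$ be the $\ell^1$ norm on integral cellular chains of $\wt X$. The boundary map is injective on $(k+1)$-chains, so
\[\FV^{k+1}(x)=\max\{\|c\| : c\in C_{k+1}(\wt X),\ \|\partial c\|\leq x\}.\]
We define $\delta^{(k)}$ using admissible maps, as in \cite{BBFS,BF}. The next fact is well known.

\begin{lemma}\label{hurewicz}
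If $k\geq3$ then $\delta^{(k)}=\FV^{k+1}$.
\end{lemma}

\begin{proof}
An admissible map carries a chain whose norm is at most its volume. For $n\geq3$ the Hurewicz theorem gives $\pi_n(\wt X^{(n)},\wt X^{(n-1)})\cong C_n(\wt X)$. With $n=k+1$, a ball carrying $c$ is homotopic, as a map of pairs, to a sum of $\|c\|$ characteristic maps. So its boundary has filling volume exactly $\|c\|$. With $n=k$, a cycle $z$ is carried by a sum of $\|z\|$ characteristic maps. The boundary of this disk is null-homologous, hence null-homotopic, in the $(k-2)$-connected complex $\wt X^{(k-1)}$. So $z$ is carried by a sphere of volume $\|z\|$.
\end{proof}

\subsection*{Right-angled groups and buildings}
Glue right-angled hyperbolic dodecahedra in a row, along opposite faces. The result is a compact right-angled polyhedron $\Pi$ whose faces have at most six sides. Let $S$ be its set of faces, which we call \emph{colours}. We fix a row so long that there is a set $S_0$ of five colours at pairwise distance at least $6$ in the adjacency graph.

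Let $\lk(s)$ be the set of colours adjacent to $s$. A \emph{clique} is a set of pairwise adjacent colours. Cliques have at most three elements, and $\lk(s)\cap\lk(t)$ is a clique if $s,t$ are distinct and non-adjacent. Let $W$ be the reflection group of $\Pi$. For $J\subset S$ let $r_J\colon W\to W_J=\langle J\rangle$ be the retraction killing the other generators. Any four consecutive letters of a reduced word include two distinct non-adjacent colours.

Let $P$ be the graph product of nontrivial finite elementary abelian $2$-groups $P_s$, $s\in S$, where $P_s$ and $P_t$ commute when $s,t$ are adjacent. We regard $W$ and $P$ as Cayley graphs with coloured edges, all nontrivial elements of the $P_s$ being generators. Elements of $P$ are \emph{chambers} and the cosets $xP_s$ are \emph{panels}.

The associated building $\mathcal B$ is a contractible $3$-complex, with one copy of $\Pi$ for each chamber and one $2$-cell for each panel, and $P$ is word hyperbolic \cite{Davis}. The coefficient of $\partial c$ at a panel $\sigma$ is $\sum_{x\in\sigma}c(x)$. The map $P\to\prod_sP_s$ is injective on the union of the clique subgroups. So its kernel $\Gamma$ acts freely on $\mathcal B$, and $Z=\Gamma\backslash\mathcal B$ is a finite aspherical $3$-complex.

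We recall the normal form theorem \cite{Green}. A path in $P$ is geodesic if and only if its colours spell a reduced word in $W$. Two geodesics with the same ends differ by interchanges of consecutive letters of adjacent colours. The \emph{wall} of an edge in $xP_s$ is the subgroup $xP_sx^{-1}$. The walls along a geodesic are distinct, and interchanges permute them. The set $\In(x,y)$ of first colours of geodesics from $x$ to $y$ is a clique, and
\begin{equation}\label{In}
d(y,y')=d(y,x)+d(x,y')\iff \In(x,y)\cap\In(x,y')=\emptyset .
\end{equation}
A set of vertices is \emph{convex} if it contains every geodesic between its points.

\begin{lemma}\label{parallel}
Let $Y,Y'\subset P$ be convex. Suppose $u,v\in Y$ and $u',v'\in Y'$ satisfy $d(u,u'),d(v,v')\leq\kappa$ and $d(u,v)\geq4\kappa+4$. Then there are geodesics in $Y$ and $Y'$ spelling the same word, of length at least $d(u,v)-4\kappa$, and an element $z$ of a clique subgroup, such that each vertex $y$ of the first corresponds to the vertex $yz$ of the second.
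\end{lemma}

\begin{proof}
If $\In(u,v)$ and $\In(u,u')$ share a colour, move $u$ one step towards $v$ along that colour. Treat the other three corners likewise. A move adds no wall to the short sides, and removes from one long side a wall of a short side. So after at most $4\kappa$ moves no further move is possible.

By \eqref{In}, the paths $u,u',v'$ and $u,v,v'$ are then geodesics, and adjacent sides have no wall in common. In passing from one of these geodesics to the other, every letter of $z=u^{-1}u'$ is therefore interchanged with every letter of the long side. The long side has two distinct non-adjacent colours, so the colours of $z$ form a clique.
\end{proof}

\subsection*{Projections}
Let $\pi_Y(x)$ be the set of points of a convex set $Y\subset P$ nearest to $x$. By hyperbolicity there is $\kappa\geq1$, depending only on $P$, with the following standard property.
\begin{enumerate}
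\item[(P1)] If $y\in\pi_Y(x)$, $y'\in\pi_Y(x')$ and $d(y,y')>\kappa$, then every geodesic from $x$ to $x'$ passes within $\kappa$ of both $y$ and $y'$.
\end{enumerate}
In particular $d(y,y')\leq d(x,x')+2\kappa$ always holds. Applying (P1) to a shortest path from $x$ to $Y'$ gives:
\begin{enumerate}
\item[(P2)] If $Y'$ is convex and $d(x,Y')\leq d(x,Y)$, then $\pi_Y(x)$ lies in the $3\kappa$-neighbourhood of $\pi_Y(Y')$.
\end{enumerate}

\section{Labelled handlebodies}\label{labelled}

For a set $U$ of vertices of a graph $R\backslash W$, let $\partial U$ be the set of edges with exactly one end in $U$.

\subsection*{The handlebodies}
\begin{lemma}\label{handle}
There is a constant $C_1\geq1$ such that from each $T\in\N$ one can compute a normal subgroup $W(T)$ of $W$, of index at most $(2T)^{C_1}$ and consisting of elements of even length, a convex set $A\subset W$ with stabilizer $R$ in $W(T)$, and a nonempty $R$-invariant set $E\subset A$, such that:
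\begin{enumerate}
\item[(a)] $d(A,gA)>3$ for all $g\in W(T)-R$;
\item[(b)] $R$ is free;
\item[(c)] $|\partial(R\backslash E)|\leq C_1|R\backslash E|/T$;
\item[(d)] $|U|\leq C_1T|\partial U|$ for every $R'\leq R$ and every finite $U\subset R'\backslash A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Agol's theorem \cite{Agol}, $W$ has a torsion-free, orientation-preserving subgroup $W_0$ of finite index such that $M=W_0\backslash\mathbb H^3$ fibers over the circle and $b_1(M)\geq2$. The kernel $\Phi$ of $W_0\to H_1(M;\mathbb Q)$ has infinite index in a fiber group, so it is free.

The vertices of the Thurston norm ball are rational, span $H^1(M;\mathbb R)$, and are not fibered \cite{Thurston}. Represent multiples of them by embedded incompressible surfaces with non-separating components. No component is a fiber, since the others would then be parallel to it. So all components are quasi-Fuchsian \cite{Bonahon}. We call their lifts to $\mathbb H^3$ \emph{planes}; they are transversely oriented.

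Embed the graph $W$ equivariantly in $\mathbb H^3$, with edges of length at most $\ell$ and vertices off the planes. Haglund \cite{Haglund} proved that the convex hull of a quasiconvex subset of $W$ lies in a bounded neighbourhood of it, and that quasiconvex subgroups of $W$ are separable. By the first fact there is an $r$ such that the hull of the vertices on one side of a plane lies within $r$ of that side. By the second there is a finite index subgroup $W_1\leq W_0$, normal in $W$, such that distinct $W_1$-translates of any plane are more than $2r+3\ell$ apart.

The planes fall into finitely many $W_1$-orbits, or \emph{families}, indexed by $a=1,\dots,m$. Let $f_a(w)$ be the signed number of planes of family $a$ separating $1$ from $w$. Then $f_a(gw)=f_a(g)+f_a(w)$ for $g\in W_1$, and an element of $W_1$ killed by every $f_a$ lies in $\Phi$.

Put $W(T)=\ker(W_1\to H_1(W_1;\Z/2T))$. Given $\tau\in\{1,\dots,T\}$, \emph{mark} those planes of family $a$ across which $\lfloor (f_a+\tau)/T\rfloor$ changes. The marked planes form a $W(T)$-invariant set, and they cut the vertices of $W$ into classes. Each edge is cut for at most $m$ values of $\tau$. Averaging over $\tau$ and over the finite graph $W(T)\backslash W$, we find a class $E$ satisfying (c), where $R$ is its stabilizer and $C_1\geq m|S|$. Let $A$ be the convex hull of $E$.

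If $g\in W(T)-R$, some marked plane separates $E$ from $gE$. Since $2T$ divides $f_a(g)$, an even number of marked planes of its family do so. Two such planes are more than $2r+3\ell$ apart, which gives (a). Similarly no vertex of $A$ is separated from $E$ by two marked planes of one family. Hence
\[(*)\qquad\text{each $f_a$ takes at most $3T$ values on $A$.}\]
Thus $R\leq\Phi$, which gives (b).

For (d), choose $\gamma\in W_1$ and $a$ with $f_a(\gamma)>0$, and choose coset representatives $w_i$ for $W_1$. The map $gw_i\mapsto g\gamma w_i$ $(g\in W_1)$ induces a bijection of $R'\backslash W$ which increases $f_a$ and moves points a bounded distance. By $(*)$, each point of $U$ leaves $U$ within $3T$ iterations, and at most $C|\partial U|$ points leave at the first iteration.

Finally, $A$ and $E$ are encoded by subsets of $W(T)\backslash W$. Convexity of a connected subset of $W$ is a local condition, so it can be checked in this finite graph, as can (a), (c) and $(*)$. Hence a search finds $A$ and $E$.
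\end{proof}

\subsection*{Separating the scales}
A \emph{labelling} is a function on the edges of $W$ that agrees on opposite sides of every square. The \emph{reading} of a path is its sequence of pairs (colour, label).

A right-angled Coxeter group is linear over $\Z$. Reducing modulo a suitable integer, it has for each $n$ a quotient of order at most $C^n$ in which no nontrivial element of length at most $n$ dies.

\begin{lemma}\label{marker}
There are a finite set $\Lambda$, an even integer $B\geq2$, and a computable sequence of labellings $\mu_j$ with values in $\Lambda$, such that:
\begin{enumerate}
\item[(a)] for $i<j$, no reading of a geodesic of length $2|S|i$ occurs for both $\mu_i$ and $\mu_j$;
\item[(b)] $\mu_j$ is invariant under a computable normal subgroup $K_j'$ of index at most $2^{B^j}$, and each pair (colour, label) occurs an even number of times on any path from $1$ to an element of $K'_j$.
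\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the free product of $D$ groups of order two. Put $n=2|S|j$, and take a quotient $W/V_j$ of order at most $C^j$ in which no nontrivial element of length at most $4n$ dies. Assign independent random generators of $F$ to the elements of this quotient, and give the edge $\{y,ys\}$ the generator assigned to $ysy^{-1}$. This is a labelling $a_j$.

The labels along a geodesic of length $n$ are independent, and some colour occurs on it at least $2j$ times. If the product of the labels of this colour has length less than $j$ in $F$, then more than $j/2$ cancellations occur. This has probability at most $2^nD^{-j/2}$. Modulo $V_j$ there are at most $C^j|S|^n$ geodesics. So for large $D$, independent of $j$, we can choose $a_j$ so that on every geodesic of length $n$ the labels of some colour have product of length at least $j$.

Let $\Theta_j$ be the Cayley graph of a quotient of $F$, of order at most $C^j$ and girth greater than $j+2$. We mark its edges with $D'$ symbols, inductively, so that for $i<j$ no reduced path of length $i$ has the same generators and symbols as a path in $\Theta_i$. For random symbols, a given path of length $i$ violates this with probability at most $(C/D')^i$. Each edge lies on at most $2iD^i$ paths of length $i$. Put $x_i=(2D)^{-i}$ and $\eta=\prod_i(1-x_i)^{2iD^i}>0$. The Lov\'asz local lemma \cite{AS} applies with weights $x_i$ once $(C/D')^i\leq x_i\eta^i$ for all $i$, and this holds for large $D'$.

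Let $\nu_s(y)\in F$ be the product of the $a_j$-labels of colour $s$ along any path from $1$ to $y$. Define $\mu_j\{y,ys\}$ to be $a_j\{y,ys\}$ together with the symbol on the edge of $\Theta_j$ from $\nu_s(y)$ to $\nu_s(ys)$. This is a labelling. A common reading as in (a) would give, after removal of backtracks, reduced paths of length at least $i$ in $\Theta_i$ and $\Theta_j$ with the same generators and symbols. This proves (a).

Each $\nu_s$ is a homomorphism on $V_j$. So the invariance and parity conditions of (b) hold for a subgroup of index at most $C^j$. Its normal core has index at most $(C^j)!$. All choices can be made by finite searches.
\end{proof}

\subsection*{Separating the points at one scale}
\begin{lemma}\label{closure}
A normal subgroup $K^0$ of $W$ of index $n$ contains a computable normal subgroup $K$ of index at most $(2n)^C$ such that:
\begin{enumerate}
\item[(a)] $r_J(K)\subset K$ for all $J\subset S$;
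\item[(b)] if $h\in W_{S-s}$ commutes with $s$ modulo $K$, then $h\equiv r_{\lk(s)}(h)$ modulo $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_s\colon W\to W_{S-s}\wr\Z/2$ send $s$ to the swap and $h\in W_{S-s}$ to $(h,r_{\lk(s)}h)$. Put $K_\emptyset=1$. Inductively, let $K_J$ consist of those $w\in W_J\cap K^0$ with
\[r_{J-s}(w)\in K_{J-s}\quad\text{and}\quad \phi_s(w)\in K_{J-s}\times K_{J-s}\qquad\text{for all } s\in J.\]
This is a normal subgroup of $W_J$ of index polynomial in $n$, and $r_I(K_J)\subset K_I$ for $I\subset J$.

We claim that $K_I\subset K_J$ for $I\subset J$. Let $w\in K_I$ and $s\in J$. Then $r_{J-s}(w)\in K_{I-s}$. If $s\in I$ then $\phi_s(w)\in K_{I-s}\times K_{I-s}$, and otherwise $\phi_s(w)\in K_I\times K_{I\cap\lk(s)}$. The claim follows by induction on $|J|$.

So $K=K_S$ satisfies (a). For (b), the second coordinate of $\phi_s(shsh^{-1})$ is $h\,r_{\lk(s)}(h)^{-1}$.
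\end{proof}

Now fix a slow function $\omega$, and put
\[p_j=B^j,\qquad g_j=1000|S|\,p_j,\qquad T_j=\omega(2^{p_j}).\]
Then $T_j\to\infty$ and $T_j\leq C^j$. Intersect $K_j'$ with $W(T_j)$ and with a normal subgroup of index at most $C^{g_j}$ having no nontrivial element of length at most $g_j$. Apply Lemma \ref{closure} to the intersection to get $K_j$. Thus
\begin{equation}\label{index}
[W:K_j]\leq C^{p_j}.
\end{equation}
Let $A_j$, $E_j$ be given by Lemma \ref{handle} for $T=T_j$. Let $R_j$ be the stabilizer of $A_j$ in $K_j$, and put $\bar A_j=R_j\backslash A_j$ and $\bar E_j=R_j\backslash E_j$. Note that $|\bar A_j|\leq[W:K_j]$, and that Lemma \ref{handle}(c) passes to the finite cover $\bar E_j$.

An \emph{$s$-region} is a double coset $K_jyW_{S-s}$. Choose functions $\psi_s$ from the $s$-regions to $\F_2^b$. We take $P_s=\F_2^\Lambda\oplus\F_2^b$, regard $\Lambda$ as a basis of $\F_2^\Lambda$, and define a $K_j$-invariant labelling by
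\[\ell_j\{y,ys\}=\bigl(\mu_j\{y,ys\},\ \psi_s(y)+\psi_s(ys)\bigr)\in P_s-\{0\}.\]

\begin{lemma}\label{random}
There is a $b$ such that for all large $j$ the $\psi_s$ can be chosen, computably, with the following property. If geodesics $(y_l)$ and $(y_l')$ of length $n=p_j/2$ have the same $\ell_j$-reading, then $y'_l\in K_jy_lW_J$ for some $l$ and some clique $J$.
\end{lemma}

\begin{proof}
Work in $\overline W=W/K_j$, on which the retractions $r_J$ are defined. Choose the values of the $\psi_s$ independently and uniformly. Fix two geodesics with the same colours for which the conclusion fails, and put $h_l=y_l^{-1}y_l'$.

Call a step of colour $s$ \emph{split} if the two geodesics lie in different $s$-regions just before it or just after it. If the step from $l$ to $l+1$ is not split, then $h_l$ and $h_{l+1}=sh_ls$ both lie in $\overline W_{S-s}$. Applying $r_{S-s}$ gives $h_{l+1}=h_l$, and then $h_l\in\overline W_{\lk(s)}$ by Lemma \ref{closure}(b). After four consecutive unsplit steps we would have
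\[h_l\in\overline W_{\lk(s)}\cap\overline W_{\lk(t)}=\overline W_{\lk(s)\cap\lk(t)}\]
with $s,t$ distinct and non-adjacent, contrary to assumption. So some colour $s$ has at least $\lfloor n/4\rfloor/|S|$ split steps.

Let $\Omega_a$ and $\Omega'_a$ be the $s$-regions of the two geodesics after $a$ steps of colour $s$. The $\Omega_a$ are distinct. Indeed, if a subword $v$ involving $s$ lay in $K_jW_{S-s}$, then $v\,r_{S-s}(v)^{-1}$ would be a nontrivial element of $K_j$ of length at most $2n$. Likewise the $\Omega_a'$ are distinct. So each pair $\{\Omega_a,\Omega_a'\}$ meets at most two others, and there are $q\geq\lfloor n/4\rfloor/6|S|$ disjoint pairs with $\Omega_a\neq\Omega'_a$.

If the readings agree, then $\psi_s(\Omega_a)+\psi_s(\Omega'_a)$ does not depend on $a$. This has probability at most $2^{-b(q-1)}$. By \eqref{index} there are at most $C^n$ pairs of geodesics modulo $K_j$. So for large $b$ a good choice exists, and a search finds it.
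\end{proof}

This fixes $P$, $\Gamma$, $Z$ and $\kappa$. From now on we consider only $j\geq j_0$, where $j_0$ is so large that Lemma \ref{random} applies and
\[p_j\geq10\kappa,\qquad p_j\geq4|S|j,\qquad 2C_1\leq T_j\leq 2^{g_j/4}/C_1 .\]

\begin{lemma}\label{iso}
Every $U\subset\bar A_j$ satisfies $|U|\leq|\partial U|$ or $|\partial U|\geq2^{g_j/4}$. Moreover $R_j\neq1$.
\end{lemma}

\begin{proof}
The edges with colours in $S_0$ form a $5$-regular subgraph of $R_j\backslash W$ of girth greater than $g_j$. If $|\partial U|<|U|$, then $U$ spans more than $2|U|$ such edges, and so contains a subgraph of minimal degree at least $3$. Hence $|U|\geq2^{g_j/2}$, and Lemma \ref{handle}(d) gives $|\partial U|\geq2^{g_j/4}$. This applies to $U=\bar E_j$. The subgraph then contains a cycle, so $R_j\neq1$.
\end{proof}

Let $\lambda_j(w)\in P$ be the product of the $\ell_j$-labels along a path from $1$ to $w$. By the normal form theorem, $\lambda_j\colon W\to P$ is a colour-preserving isometric embedding which takes convex sets to convex sets. For $k\in K_j$ we have $\lambda_j(kw)=\lambda_j(k)\lambda_j(w)$. Moreover $\lambda_j(K_j)\subset\Gamma$, by Lemma \ref{marker}(b) and because the second coordinates of the labels telescope.

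Let $\mathcal Y$ be the family of convex sets $Y=g\lambda_j(A_j)$, indexed by $j\geq j_0$ and the cosets $g\lambda_j(R_j)$ in $\Gamma$. Write $p_Y=p_j$ and $R_Y=g\lambda_j(R_j)g^{-1}$.

\begin{proposition}\label{overlap}
If $Y,Y'\in\mathcal Y$ have distinct indices, then $\diam\pi_Y(Y')\leq\min(p_Y,p_{Y'})$. In particular $R_Y$ is the stabilizer of $Y$ in $\Gamma$.
\end{proposition}

\begin{proof}
We may take $Y=\lambda_j(A_j)$ and $Y'=g\lambda_i(A_i)$. If the inequality fails, then (P1) and Lemma \ref{parallel} give geodesics $(y_l)$ in $A_j$ and $(y'_l)$ in $A_i$ of length $\min(p_i,p_j)/2$, with equal readings, such that $\lambda_j(y_l)z=g\lambda_i(y'_l)$. Here $z$ lies in a clique subgroup.

By Lemma \ref{marker}(a), $i=j$. By Lemma \ref{random}, for some $l$ we have $\lambda_j(y_l')=\lambda_j(k)\lambda_j(y_l)z'$, with $k\in K_j$ and $z'$ in a clique subgroup. Since $g$ and $\lambda_j(k)$ lie in $\Gamma$, the elements $z,z'$ have the same image in $\prod P_s$. So $z=z'$ and $g=\lambda_j(k^{-1})$. Finally $d(A_j,k^{-1}A_j)\leq d(1,z)\leq3$, so $k\in R_j$ by Lemma \ref{handle}(a), and the indices coincide.
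\end{proof}

\section{The group and its model space}\label{model}

Let $N\trianglelefteq\Gamma$ be generated by all the $R_Y$.

\subsection*{The coned-off graph}
Form $\widehat P$ by adding to $P$ an \emph{apex} $v_Y$ for each $Y\in\mathcal Y$, joined to every chamber of $Y$ by an edge of length $10p_Y$. Let $\hat d$ be its metric. Put $\pi_Y(v_{Y'})=\pi_Y(Y')$, and for vertices $x,y\neq v_Y$ define
\[\angle_Y(x,y)=\diam\bigl(\pi_Y(x)\cup\pi_Y(y)\bigr)/p_Y.\]
We use $Y$ and $v_Y$ interchangeably in this notation and in $R_Y$.

Angles satisfy the triangle inequality. The angle at $Y$ is at most $1$ between chambers at distance at most $2$. By Proposition \ref{overlap} it is also at most $1$ between vertices of $Y'\cup\{v_{Y'}\}$, when $Y'\neq Y$. By (P2), for every chamber $x$ and all $Y\neq Y'$,
\begin{equation}\label{behr}
\min\bigl(\angle_Y(x,Y'),\angle_{Y'}(x,Y)\bigr)\leq2 .
\end{equation}

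\begin{lemma}\label{bgi}
Put $\theta=30$.
\begin{enumerate}
\item[(a)] If a geodesic of $\widehat P$ from a chamber $x$ enters $v_Y$ from the chamber $e$, then $\angle_Y(x,e)\leq2$. If it continues to a chamber $y$, then $\angle_Y(x,y)\geq16$.
\item[(b)] If vertices $x,y$ are joined by a geodesic missing $v_Y$, then $\angle_Y(x,y)\leq\theta$.
\item[(c)] If $1\neq h\in R_Y$ and $x\neq v_Y$, then $\angle_Y(x,hx)\geq20\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (c) holds because $h$ moves every point of $Y$ more than $g_j$, where $p_Y=p_j$.

Let a geodesic between chambers $x,y$ pass through the apices of $Y_1,\dots,Y_r$, and put $Y_0=\{x\}$, $Y_{r+1}=\{y\}$. It enters the $i$th apex from a point of $\pi_{Y_i}(Y_{i-1})$ and leaves to a point of $\pi_{Y_i}(Y_{i+1})$. These points are at least $20p_{Y_i}$ apart, so $\angle_{Y_i}(Y_{i-1},Y_{i+1})\geq20$. By \eqref{behr} and induction on $i$, we get $\angle_{Y_i}(x,Y_{i-1})\leq2$. Symmetrically $\angle_{Y_i}(Y_{i+1},y)\leq2$. This proves (a), since the induction applies equally to a geodesic ending at an apex.

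Now let $Y$ be none of the $Y_i$. For $1\leq i\leq r$, one of $\angle_{Y_i}(x,Y)$ and $\angle_{Y_i}(Y,y)$ is at least $8$. So one of $\angle_Y(x,Y_i)$ and $\angle_Y(Y_i,y)$ is at most $2$. Hence for some $0\leq i\leq r$, both $\angle_Y(x,Y_i)$ and $\angle_Y(Y_{i+1},y)$ are at most $2$. The segment from $Y_i$ to $Y_{i+1}$ is geodesic in both $P$ and $\widehat P$. By (P1) its ends have projections at most $20p_Y+4\kappa\leq 21p_Y$ apart, as otherwise $v_Y$ would give a shortcut. So $\angle_Y(x,y)\leq25$. Allowing the ends to be apices adds at most $2$.
\end{proof}

Fix a chamber $o$.

\begin{proposition}\label{windmill}
The group $N$ is the free product of groups $R_v$, with one apex $v$ from each $N$-orbit. Moreover, $N$ has a well-ordered complexity such that for each $g\neq1$ there are an apex $v$ and $h\in R_v$ with $\angle_v(o,go)>3\theta$ and $hg$ simpler than $g$.
\end{proposition}

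\begin{proof}
Let $B_n$ be the set of vertices within $\hat d$-distance $n$ of $o$. Put $N_n=\langle R_v:v\in B_n\rangle$ and $\Omega_n=N_nB_n$. Let $\mathcal O_{n+1}$ represent the $N_n$-orbits of the apices in $B_{n+1}-\Omega_n$. We show by induction on $n$ that $N_n$ is the free product of $N_{n-1}$ and the $R_v$, $v\in\mathcal O_n$, and that the second assertion holds for $g\in N_n$ with $v\in\Omega_n$. The complexity of $g$ is the least $n$ with $g\in N_n$, followed by the number of syllables of $g$ from $\mathcal O_n$. The induction starts with $N_0=1$.

Assume the statement for $n$. We first show that
\begin{equation}\label{outside}
\angle_u(o,go)\leq4\theta\qquad\text{for all $g\in N_n$ and all apices $u\notin\Omega_n$.}
\end{equation}
We may assume that $u$ lies on a geodesic $[o,go]$. Let $x,y$ be the nearest vertices of $\Omega_n$ on either side of $u$ along it. Choose $a,b\in N_n$ with $x\in aB_n$ and $y\in bB_n$, and with $a^{-1}b$ as simple as possible.

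Suppose $a\neq b$. Then there are $v\in\Omega_n$ and $h\in R_v$ with $\angle_v(ao,bo)>3\theta$ and $a^{-1}hb$ simpler than $a^{-1}b$. As $v$ is not interior to $[x,y]$, Lemma \ref{bgi}(b) puts it on $[ao,x]$ or on $[y,bo]$. Since $h$ fixes $v$, we may replace $a$ by $h^{-1}a$ in the first case, and $b$ by $hb$ in the second. This is a contradiction. So $a=b$, and the four geodesics $[o,x]$, $[x,ao]$, $[ao,y]$, $[y,go]$ miss $u$. This proves \eqref{outside}.

For $v\in\mathcal O_{n+1}$, all vertices of $[o,v]$ except the last lie in $B_n$. So for $u\in\mathcal O_{n+1}$, any two vertices of $N_n(\mathcal O_{n+1}\cup\{o\})-\{u\}$ make an angle at most $6\theta$ at $u$.

Now let $g=a_0h_1a_1\cdots h_ra_r$, where $r\geq1$, $a_i\in N_n$, $1\neq h_i\in R_{v_i}$ and $v_i\in\mathcal O_{n+1}$. Assume that $a_i\neq1$ whenever $v_i=v_{i+1}$. Then $a_iv_{i+1}\neq v_i$, since $N_n\cap R_{v_i}=1$ by \eqref{outside} and Lemma \ref{bgi}(c). Put $w_0=o$, $w_i=a_0h_1\cdots a_{i-1}v_i$ and $w_{r+1}=go$. By the previous paragraph,
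\[\angle_{w_i}(w_{i-1},w_{i+1})\geq20\theta-6\theta\qquad(1\leq i\leq r).\]
If the broken geodesic $w_0,\dots,w_i$ is a geodesic, then $\angle_{w_i}(w_0,w_{i-1})\leq\theta$. Hence $\angle_{w_i}(w_0,w_{i+1})>\theta$, and every geodesic from $w_0$ to $w_{i+1}$ passes through $w_i$. So by induction the whole broken geodesic is a geodesic. Thus $g\neq1$, and $N_{n+1}$ is the asserted free product. Also $\angle_{w_1}(o,go)\geq12\theta$, and $h=a_0h_1^{-1}a_0^{-1}$ simplifies $g$.

Every $N$-orbit of apices meets $\bigcup\mathcal O_n$. It does so only once, since distinct nontrivial factors of a free product are not conjugate.
\end{proof}

Each $R_j$ is free of finite rank, and a basis can be found by applying Tietze moves to a presentation read off from $\bar A_j$. Let $Z^*$ be obtained from $Z$ by attaching $2$-cells along such a basis of each $\lambda_j(R_j)$. Its universal cover is the aspherical complex $N\backslash\mathcal B$ with $2$-cells attached. By Proposition \ref{windmill}, these are attached along a basis of the free group $N$, up to conjugating the individual elements. Hence $Z^*$ is aspherical.

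\subsection*{Passing to a finite complex}
We use Sapir's theorem \cite{Sapir}: \emph{a finitely generated group with a recursive aspherical presentation embeds in a group with a finite aspherical presentation.}

\begin{proposition}\label{higman}
Let $Z$ be a finite connected complex. Suppose that attaching $2$-cells along a computable sequence of loops $r_1,r_2,\dots$ gives an aspherical complex $Z^*$. Then $Z$ is a subcomplex of a finite aspherical complex $X$ such that all cells outside $Z$ have dimension at most $2$, and the kernel of $\pi_1Z\to\pi_1X$ is the normal closure of the $r_i$.
\end{proposition}

\begin{proof}
Put $Q=\pi_1Z^*$, and for $V\supset Z$ write $V^*=V\cup_Z Z^*$. Recall that a graph of aspherical spaces with $\pi_1$-injective edge maps is aspherical, and its vertex groups inject.

\emph{Step 1: writing $r_i$ as a difference of two homomorphisms.}
We may assume that $\pi_1Z$ is generated as a monoid by a finite set $I$ whose elements are distinct and nontrivial in $Q$. (Given generators $a_l$, wedge on circles $e_l$ and use $e_l^{\pm1}$ and $(a_le_l^2)^{\pm1}$.) Take four new letters $v,x,y,z$, and a set $\Xi$ of letters $t_e$, one for each $e\in I\cup\{v,x,y,z\}$. Choose an embedding $\iota\colon F(\Xi)\to F(x,y)$ sending each letter to a positive word. Let
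\[D=F(v,x,y,z)\rtimes F(\Xi),\]
where each $t\in\Xi$ commutes with $x,y,z$ and $tvt^{-1}=v\,\iota(t)$.

For $a\in I$ and $t\in\Xi$ put $u_{a,t}=vz^nvz^nv$, using a different $n\geq1$ for each pair $(a,t)$. For $h\in F(\Xi)$ we have
\[hu_{a,t}h^{-1}=v\,f\,v\,f\,v\,\iota(h),\qquad f=\iota(h)z^n,\]
and $f$ determines $(h,a,t)$. In a reduced product of such elements the middle letters $v$ never cancel. So $\Xi$ and the $u_{a,t}$ freely generate a subgroup of $D$. Likewise $\Xi$ and the elements $a^{-1}tat^{-1}$ freely generate a subgroup of $Q*F(\Xi)$, by the choice of $I$.

Let $V$ be the union of $Z\vee\bigvee_\Xi S^1$, the presentation complex of $D$, and a cylinder over a rose which identifies $t$ with $t$ and $u_{a,t}$ with $a^{-1}tat^{-1}$. Then $V^*$ is aspherical and $Q$ injects into $\pi_1V^*$. Define $\alpha,\beta\colon F(\Xi)\to\pi_1V$ by $\alpha(t_e)=t_ee^{-1}$ and $\beta(t_e)=t_e$. Both are injective into $\pi_1V^*$, being sections of its retraction onto $F(\Xi)$.

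For a positive word $ew$ in $I\cup\{v,x,y,z\}$ we have $\alpha(t_e)\,ew\,\beta(t_e)^{-1}=t_ewt_e^{-1}$. This is the positive word obtained from $w$ by the substitutions $a\mapsto au_{a,t_e}$ and $v\mapsto v\,\iota(t_e)$. Consider three numbers: the number of letters from $I$, the number of letters $v$ preceding all letters from $I$, and the length of the longest prefix in $x,y,z$. The passage from $ew$ to the new word decreases this triple lexicographically. So iteration reaches the empty word. Starting from $r_i$, we compute $w_i\in F(\Xi)$ with $\alpha(w_i)^{-1}\beta(w_i)=r_i$ in $\pi_1V$.

Wedge two more circles $\sigma,\tau$ onto $V$. Extend $\alpha,\beta$ by the identity to $F=F(\Xi)*F(\sigma,\tau)$, and put $h_i=\sigma^i\tau\sigma^{-i}w_i$. The $h_i$ freely generate a subgroup $F_0\leq F$, and $\alpha(h_i)^{-1}\beta(h_i)=r_i$.

\emph{Step 2: killing the differences.}
The double $\Delta=F*_{F_0}F'$ has the recursive aspherical presentation with relators $h_i^{-1}h_i'$. Let $\mathcal D$ be its presentation complex. By Sapir's theorem, $\Delta$ embeds in $\pi_1\mathcal L$ for a finite aspherical $2$-complex $\mathcal L$.

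Attach copies $\mathcal L_1,\mathcal L_2$ of $\mathcal L$ to $V$ by cylinders over roses, identifying $F$ with $\alpha(F)$ and with $\beta(F)$ respectively. Call the result $V_1$. Then $V_1^*$ is aspherical. Map the $1$-skeleton $\mathcal D^{(1)}$ to $V_1$ by sending the two factors of $\Delta$ to the copies of $F'$ in $\pi_1\mathcal L_1$ and in $\pi_1\mathcal L_2$. The $i$th relator goes to $\alpha(h_i)^{-1}\beta(h_i)=r_i$. Hence $V_1\cup_{\mathcal D^{(1)}}\mathcal D\simeq V_1^*$. The induced map $\Delta\to\pi_1V_1^*$ is injective: since $F'\cap F=F_0$, it takes reduced words in the amalgam to reduced words.

Finally, let $X$ be the double mapping cylinder of $V_1\leftarrow\mathcal D^{(1)}\to\mathcal L$. It is finite, and its cells outside $Z$ have dimension at most $2$. The right-hand map extends over $\mathcal D$, so $X$ is homotopy equivalent to the double mapping cylinder of $V_1^*\leftarrow\mathcal D\to\mathcal L$. Thus $X$ is aspherical and $Q$ injects into $\pi_1X$.
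\end{proof}

Let $X$ be the complex obtained in this way from our $Z$ and $Z^*$. The preimage of $Z$ in $\wt X$ is a disjoint union of copies of $N\backslash\mathcal B$, and it contains all the $3$-cells. So it suffices to study $3$-chains in $N\backslash\mathcal B$.

\section{The upper bound}\label{upper}

\subsection*{Height and depth}
Define the $N$-invariant \emph{height} $H(x)=\hat d(No,x)$ on the vertices of $\widehat P$. A \emph{centre} of $x$ is a point of $No$ nearest to $x$.

\begin{lemma}\label{centre}
Let $x$ be a vertex and $V$ a nonempty set of vertices. Suppose that for every $y\in V$ and every apex $v\neq x,y$, either $\angle_v(x,y)\leq\theta$ or $R_vV=V$. Then $x$ has a common centre with some $y\in V$.
\end{lemma}

\begin{proof}
Choose $y\in V$ and centres $ao$ of $x$ and $bo$ of $y$, with $a^{-1}b$ as simple as possible. If $a\neq b$, Proposition \ref{windmill} gives $v$ and $h\in R_v$ with $\angle_v(ao,bo)>3\theta$ and $a^{-1}hb$ simpler. If $R_vV=V$, replace $(y,b)$ by $(hy,hb)$. Otherwise $v$ lies on $[ao,x]$ or on $[y,bo]$, and then $h^{-1}ao$ is a centre of $x$ or $hbo$ is a centre of $y$. Each case is a contradiction.
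\end{proof}

For $x\in Y$ define the \emph{depth}
\[\dep_Y(x)=H(x)-H(v_Y)+10p_Y\in[0,20p_Y].\]
It is $1$-Lipschitz on $Y$. We say that $x$ is \emph{deep in $Y$} if $\dep_Y(x)>5p_Y$. If a geodesic from a centre $o'$ of $v_Y$ enters $v_Y$ from $e$, then $\dep_Y(e)=0$ and $\angle_Y(o',e)\leq2$. Hence for $x\in Y$,
\begin{equation}\label{depth}
\dep_Y(x)\leq\bigl(\angle_Y(o',x)+2\bigr)p_Y\qquad\text{for every centre $o'$ of $v_Y$.}
\end{equation}

\begin{lemma}\label{tiles}
\begin{enumerate}
\item[(a)] If $p_Y=p_j$, at most $2^{g_j/4}$ points of $R_Y\backslash Y$ have depth less than $20p_Y$.
\item[(b)] If $x$ is deep in $Y$, $x'$ is deep in $Y'$, and $d(x,x')\leq1$, then $Y=Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x,x'\in Y$ have depth less than $20p_Y$. By Lemma \ref{centre} with $V=R_Yx'$, we may assume that they have a common centre. Geodesics from this centre to $x$ and $x'$ miss $v_Y$, so $d(x,x')\leq2\theta p_Y$. A ball of this radius in $W$ has at most $|S|^{61p_j}\leq2^{g_j/4}$ points.

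(b) Suppose $Y\neq Y'$. The angle between $v_Y$ and $v_{Y'}$ at any other apex is at most $3$, so they have a common centre $o'$. By \eqref{behr} we may assume $\angle_Y(o',Y')\leq2$. Then $\angle_Y(o',x)\leq3$, and $x$ is not deep in $Y$, by \eqref{depth}.
\end{proof}

Call a chamber $x$ \emph{ordinary} if $\dep_Y(x)<20p_Y$ for all $Y\ni x$. Call a colour $s$ \emph{bad at $x$} if the panel $xP_s$ contains a chamber $x'\neq x$ such that
\begin{enumerate}
\item[(i)] $H(x')\leq H(x)$, or
\item[(ii)] $x'$ is deep in some $Y$ with $x\notin Y$.
\end{enumerate}
Otherwise $s$ is \emph{good at $x$}.

\begin{lemma}\label{good}
At an ordinary chamber $x$, at most one colour of $S_0$ is bad.
\end{lemma}

\begin{proof}
To a bad colour attach a \emph{witness}: the vertex $x'$ in case (i), and $v_Y$ in case (ii). The witnesses of two bad colours make an angle at most $3$ at every other apex, so they have a common centre $o'$. We show that each of the two colours $s$ is within distance $2$ of the clique $\In(x,o')$ in the adjacency graph. They are then at distance at most $5$, which proves the lemma.

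In case (i), take a geodesic from $o'$ to $x'$. If it meets no apex, then $d(o',x')\leq H(x)\leq d(o',x)$. So $s\in\In(x,o')$ by \eqref{In}, and we are done. Otherwise let $v_Y$ be its last apex and $y\in Y$ the next vertex. Then
\[H(v_Y)+10p_Y+d(y,x')\leq H(x')\leq H(x)\leq H(v_Y)+10p_Y+d(y,x).\]
Thus $s\in\In(x,y)$, and $x\notin Y$ because $x$ is ordinary. Also $\angle_Y(o',x)\geq15$ by Lemma \ref{bgi}(a).

In case (ii) put $y=x'$. Again $s\in\In(x,y)$ and $x\notin Y$, and \eqref{depth} gives $\angle_Y(o',x)>2$.

In both situations $\pi_Y(o')\neq\pi_Y(x)$. So there is $y'\in Y$ with $d(o',y')<d(o',x)+d(x,y')$, and by \eqref{In} the clique $\In(x,y')$ meets $\In(x,o')$. Since $Y$ is convex and $x\notin Y$, it also meets the clique $\In(x,y)$, which contains $s$.
\end{proof}

\subsection*{The bound}
\begin{proposition}\label{upperbound}
Every nonzero $3$-chain $c$ in $\wt X$ satisfies $\|c\|\leq C\|\partial c\|\,\omega(\|\partial c\|)$.
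\end{proposition}

\begin{proof}
As $\omega$ is nondecreasing, we may assume that $c$ lies in $N\backslash\mathcal B$. So $c$ is a finitely supported function on $N\backslash P$. Let $Y$ range over representatives of the $N$-orbits in $\mathcal Y$, and identify $R_Y\backslash Y$ with the appropriate $\bar A_j$. By Lemma \ref{tiles}(b), the deep parts of these sets embed disjointly in $N\backslash P$.

Let $u_Y\colon R_j\backslash W\to\Z$ equal $|c|$ on the deep part of $R_Y\backslash Y$, and $0$ elsewhere. Put $U_{Y,n}=\{u_Y\geq n\}$ for $n\geq1$, and
\[\alpha=\sum_{x\text{ not deep}}|c(x)|,\qquad \beta=\sum_{Y,n}|\partial U_{Y,n}|=\sum_Y\sum_{\text{edges }\{y,ys\}}|u_Y(y)-u_Y(ys)|.\]

An edge with a deep end determines a panel $\sigma$ of $N\backslash P$. By Lemma \ref{tiles}(b), every deep chamber of $\sigma$ is an end of that edge, and different edges give different panels. The term of $\beta$ for this edge is therefore at most $|\partial c(\sigma)|$ plus the sum of $|c|$ over the chambers of $\sigma$ that are not deep. Hence
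\begin{equation}\label{beta}
\beta\leq\|\partial c\|+|S|\alpha .
\end{equation}

Define a weight by $w(x)=\max(0,\,6-\dep_Y(x)/p_Y)$ if $x$ is deep in $Y$, and $w(x)=1$ if $x$ is not deep. If $w(x)>0$ then $x$ is ordinary, so we may choose four colours of $S_0$ that are good at $x$. For each of the four corresponding panels $\sigma$,
\begin{equation}\label{local}
w(x)|c(x)|\leq|\partial c(\sigma)|+\sum_{x'\in\sigma-x}w(x)|c(x')| .
\end{equation}
Each panel is used at most once, since $x$ is its unique lowest chamber.

Consider a chamber $x'$ on the right of \eqref{local}. If it is not deep, then $w(x)\leq w(x')$. If it is deep in $Y$, then $x\in Y$ because the colour is good. In that case $\dep_Y(x')\leq6p_Y$ and $w(x)\leq w(x')+1/p_Y$. Either way $x'$ is ordinary, and the colour of $\sigma$ is bad at $x'$. By Lemma \ref{good}, $x'$ appears on the right for only one $\sigma$.

Let $D_Y\subset R_Y\backslash Y$ be the set of points of depth less than $20p_Y$. Summing \eqref{local} gives
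\[4\sum w|c|\leq\|\partial c\|+\sum w|c|+\sum_{Y,n}\frac{|U_{Y,n}\cap D_Y|}{p_Y}.\]
By Lemmas \ref{iso} and \ref{tiles}(a), $|U_{Y,n}\cap D_Y|\leq|\partial U_{Y,n}|$. Since $p_Y\geq|S|$, we get $3\alpha\leq\|\partial c\|+\beta/|S|$. Together with \eqref{beta}, this yields
\[\alpha\leq\|\partial c\|,\qquad\beta\leq(|S|+1)\|\partial c\|.\]

Finally, by Lemma \ref{iso} each $U=U_{Y,n}$ either satisfies $|U|\leq|\partial U|$, or has $|\partial U|\geq2^{p_j}$. In the second case $|U|\leq C_1T_j|\partial U|\leq C_1\omega(\beta)|\partial U|$. So $\|c\|=\alpha+\sum|U_{Y,n}|\leq\alpha+C_1\beta\,\omega(\beta)$, where the last term is absent if $\beta=0$. The result follows because $\omega$ is slow.
\end{proof}

\section{The lower bound}\label{lower}

Fix $j\geq j_0$, and let $U$ be the set of points of $\bar E_j$ that are deep in $Y=\lambda_j(A_j)$. We have $|\partial\bar E_j|\leq C_1|\bar E_j|/T_j\leq|\bar E_j|/2$. By Lemmas \ref{iso} and \ref{tiles}(a), it follows that
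\[|\bar E_j-U|\leq2^{g_j/4}\leq|\partial\bar E_j|.\]
Hence $|U|\geq|\bar E_j|/2$ and $|\partial U|\leq(|S|+1)|\partial\bar E_j|$.

Elements of $R_j$ have even length, so
\[c_j=\sum_{y\in U}(-1)^{|y|}\lambda_j(y)\]
is a well-defined chain in $N\backslash\mathcal B$. Its terms are distinct chambers, by Lemma \ref{tiles}(b). Their faces cancel along every edge with both ends in $U$. So, using \eqref{index},
\begin{equation}\label{chains}
0<\|\partial c_j\|\leq C\|c_j\|/T_j\qquad\text{and}\qquad\|c_j\|\leq C^{p_j}.
\end{equation}

Given a large $x$, take the largest $j$ with $C^{p_j+1}\leq x$, so that $\|\partial c_j\|\leq x$. The multiple $\lfloor x/\|\partial c_j\|\rfloor c_j$ shows that $\FV^3(x)\geq xT_j/2C$. On the other hand $x<C^{Bp_j+1}$, which is at most a fixed power of $2^{p_j}$. So $\omega(x)$ is at most a constant times $T_j$. Thus $\FV^3(x)\succcurlyeq x\,\omega(x)$. With Proposition \ref{upperbound}, this proves Theorem \ref{main1}. \qed

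\section{Proof of Theorem \ref{main2}}

Let $G$ be the fundamental group of the finite aspherical $(k+1)$-complex $X\times(S^1)^{k-2}$. By Lemma \ref{hurewicz} it suffices to find $\FV^{k+1}$.

A $(k+1)$-chain in $\wt X\times\mathbb R^{k-2}$ has the form $c=\sum_qc_q\times q$, where $q$ ranges over unit cubes and each $c_q$ is a $3$-chain. We have $\sum_q\|\partial c_q\|\leq\|\partial c\|$. So Proposition \ref{upperbound} gives $\|c\|\leq C\|\partial c\|\,\omega(\|\partial c\|)$.

Conversely, the chain $c_j\times[0,T_j]^{k-2}$ has norm $\|c_j\|T_j^{k-2}$, and its boundary has norm
\[\|\partial c_j\|T_j^{k-2}+2(k-2)\|c_j\|T_j^{k-3}.\]
These chains satisfy \eqref{chains} with a larger constant, so the lower bound follows as in Section \ref{lower}. \qed

\begin{proof}[Proof of Corollary \ref{nogap}]
Put $\omega(1)=\omega_{-1}=1$. For $n\geq0$, let $\omega$ take the value $\omega_n=\min(\varphi(2^{2^n}),\omega_{n-1}+1)$ on the interval $[2^{2^n},2^{2^{n+1}})$. Then $\omega$ is slow and $\omega\leq\varphi$, and Theorem \ref{main2} applies.
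\end{proof}

\section{Where gaps remain}\label{sharp}

Corollary \ref{nogap} needs some hypothesis such as computability. Up to equivalence there are only countably many $k$-dimensional Dehn functions. Diagonalizing over the non-linear ones gives a nondecreasing unbounded $\varphi$ such that every $\delta^{(k)}(x)\preccurlyeq x\,\varphi(x)$ is linear.

There is also a true gap under a common geometric hypothesis. It shows that our groups have infinite Assouad--Nagata dimension whenever $\omega(x)=o(\log x)$.

\begin{proposition}\label{AN}
Let $X$ be a finite aspherical $(k+1)$-complex whose fundamental group has finite Assouad--Nagata dimension. Then $\FV^{k+1}(x)\preccurlyeq x$ or $\FV^{k+1}(x)\succcurlyeq x\log x$.
\end{proposition}

\begin{proof}
For each $\rho\geq1$, the hypothesis gives a partition of unity $\{\phi_a\}$ on the top cells of $\wt X$ with the following properties. The supports have diameter at most $C\rho$, and $\sum_a|\phi_a(\sigma)-\phi_a(\sigma')|\leq C/\rho$ for cells with a common face.

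If $\FV^{k+1}$ is not linear, there is $c\neq0$ with $\|\partial c\|\leq\|c\|/\rho$. Then $\sum_a\|\partial(\phi_ac)\|\leq C\|c\|/\rho$. So some nonzero real chain $c'=\phi_ac$, supported on $n\leq C^\rho$ cells, has $\|\partial c'\|\leq C\|c'\|/\rho$. Rescale it to have norm $2\rho n$, and round the coefficients. This gives an integral chain of norm at least $\rho n$ whose boundary has norm at most $Cn$. Its multiples show that $\FV^{k+1}(x)\geq\rho x/C$ for all $x\geq C^\rho$.
\end{proof}

\end{document}
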